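# Optimal prediction on spheres with an unknown isotropic covariance function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriging is optimal when the covariance function is known, but on a sphere that function cannot be estimated consistently from one realization. We show that in dimension $d\ge2$ isotropy alone suffices. A single forecasting rule tracks the kriging distributions of every centered Gaussian field with a continuous, isotropic, strictly positive definite covariance function. Over $n$ random sites, the expected squared Hellinger distances sum to at most $Cn^{2/(d+1)}(\log n)^2$, where $C$ does not depend on the covariance function. The exponent is optimal, and on the circle the worst-case loss is of order $n$. We also treat fixed sites and Euclidean domains. The key step shows that, at the sites, every Gegenbauer expansion is close in relative terms to one with far fewer than $n$ terms.

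*Keywords:* fixed-domain asymptotics, kriging, minimax rate, probabilistic forecast, Schoenberg coefficients.

## 1. Introduction

Statisticians study positive definite functions on spheres largely because they are the input to global spatial prediction. Gneiting (2013) supplied many parametric families of them, and raised analytic questions that are still being settled (Ge, 2026; Huang and Zhang, 2026). Behind the search for such families lies a statistical question. The true function is unknown, it need not belong to any given family, and only one realization is available. How much must prediction suffer?

Let $\mathbb S^d$ be the unit sphere in $\mathbb R^{d+1}$, with great circle distance $\theta$ and uniform probability measure $\mu$. Let $\Psi_d^+$ be the class of continuous functions $\psi:[0,\pi]\to\mathbb R$ with $\psi(0)=1$ for which $\psi(\theta(x,y))$ is strictly positive definite. A centered Gaussian field $Z$ with covariance $\sigma^2\psi(\theta(x,y))$ is observed at distinct sites $x_1,x_2,\dots$, which are fixed or drawn independently of the field. The data are $Z_i=Z(x_i)+\tau\xi_i$, with independent standard normal errors $\xi_i$. A *model* is a triple with $\psi\in\Psi_d^+$, $\sigma>0$ and $\tau\ge0$. The case of main interest is $\tau=0$.

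An oracle who knows the model predicts $Z_i$ by the *kriging distribution* $P_i=N(m_i,v_i)$, which is its conditional law given the sites and $Z_1,\dots,Z_{i-1}$. A *forecasting rule* issues a distribution $\hat P_i$ that depends only on $x_1,\dots,x_i$ and $Z_1,\dots,Z_{i-1}$. We compare the two by
$$
\mathcal E_n=\sum_{i=1}^n \mathbb E\,h^2(\hat P_i,P_i),\qquad h^2(P,Q)=\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2 .
$$
The Hellinger distance $h$ is scale invariant. It is small only if the forecast matches the oracle to within a small fraction of the kriging standard deviation, however fast that tends to zero.

Our main result is that, for independent uniform sites,
$$
c\,n^{2/(d+1)}\ \le\ \inf_{\text{rules}}\ \sup_{\text{models}}\ \mathcal E_n\ \le\ C\,n^{2/(d+1)}(\log n)^2 .
$$
Thus the average loss per prediction can tend to zero uniformly over all of $\Psi_d^+$ if, and only if, $d\ge2$. On the Earth its order is $n^{-1/3}$, up to logarithms. Table 1 lists the results.

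**Table 1.** The price of not knowing the covariance function. Except in Theorem 4, $d\ge2$.

| Domain | Sites | Covariance | Result | Theorem |
|---|---|---|---|---|
| $\mathbb S^d$ | independent, bounded densities | any model | $\mathcal E_n\le Cn^{2/(d+1)}(\log n)^2$ | 2 |
| $\mathbb S^d$ | fixed, separated | any model | $\mathcal E_n\le Cn^{(2d-1)/d^2}(\log n)^3$ | 3 |
| $\mathbb S^d$, $d\ge1$ | uniform | worst case | $\mathcal E_n\ge cn^{2/(d+1)}$ | 4 |
| ball in $\mathbb R^d$ | independent, bounded densities | finite smoothness | $\mathcal E_n\le Cn^{2/(d+1)}(\log n)^3$ | 5 |
| $\mathbb S^d$ | uniform | Sobolev type | convergence along all $n$ | 6 |

Section 2 reviews earlier work, and Section 3 develops sparse approximations to Gegenbauer expansions. Section 4 contains the forecasting rule and the main theorems. Section 5 lists open problems.

## 2. Kriging under known and misspecified covariance functions

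By Schoenberg (1942), the covariance function of a model has the form
$$
\sigma^2\psi=\sum_{\ell\ge0}b_\ell R_\ell,\qquad R_\ell(\theta)=\frac{C_\ell^{(d-1)/2}(\cos\theta)}{C_\ell^{(d-1)/2}(1)},
$$
with summable coefficients $b_\ell\ge0$, where $R_\ell(\theta)=\cos\ell\theta$ if $d=1$. For $d\ge2$, strictness means only that infinitely many even and infinitely many odd coefficients are positive (Chen, Menegatto and Sun, 2003). Replacing finitely many positive coefficients by other positive values gives an equivalent Gaussian measure, so $\psi$ has no consistent estimator.

Stein (1988, 1999) showed that kriging under a wrong covariance function is asymptotically optimal if the two Gaussian measures are equivalent. Kirchner and Bolin (2022) found necessary and sufficient conditions. On spheres, these require the ratio of the assumed to the true coefficients to converge to a positive constant. Hence no fixed choice serves all of $\Psi_d^+$.

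For estimated covariance functions, Putter and Young (2001) proved efficiency under a contiguity hypothesis, and Korte-Stapff, Karvonen and Moulines (2025) estimate the smoothness within the Whittle–Matérn family. Adaptive Bayesian theory, as in van der Vaart and van Zanten (2009), gives rates of convergence, but does not match the oracle's predictive distribution. We know of no earlier result that does so without restrictions on the coefficients.

We now fix notation. Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, so that $N_\ell\asymp\ell^{d-1}$ for $\ell\ge1$. Then
$$
\int R_k(\theta(x,z))R_\ell(\theta(y,z))\,d\mu(z)=\delta_{k\ell}\,R_\ell(\theta(x,y))/N_\ell. \tag{1}
$$
Given $n\ge2$ sites, the matrix $\mathbf R_\ell=[R_\ell(\theta(x_i,x_j))]$ is positive semidefinite with unit diagonal. The data have covariance matrix $K=\sum b_\ell\mathbf R_\ell+\tau^2I$.

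We write $\preceq$ for the Loewner order, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|A\|_K=\|K^{-1/2}AK^{-1/2}\|_F$. If the sites are independent with $\mu$-densities at most $M$, then (1) gives
$$
\mathbb E\Big\|\sum_\ell c_\ell(\mathbf R_\ell-I)\Big\|_F^2\le Mn^2\sum_\ell c_\ell^2/N_\ell \tag{2}
$$
for every summable sequence $(c_\ell)$.

The total variation distance is at most $h$. Moreover, $h^2$ is bounded by $2$ and by the Kullback–Leibler divergence. The last two bounds give
$$
h^2\big(N(m',s'),N(m,s)\big)\le (m-m')^2/s+4(1-s'/s)\qquad\text{for }0<s'\le s. \tag{3}
$$
Suppose that $K/5\preceq B\preceq5K$, and let $P_i^B$ be the kriging distributions computed from $B$. If $\lambda_j$ are the eigenvalues of $B^{-1}K$, the chain rule for the Kullback–Leibler divergence gives, for fixed sites,
$$
\sum_{i=1}^n\mathbb E\,h^2(P_i,P_i^B)\le\frac12\sum_j(\lambda_j-1-\log\lambda_j)\le C\|B-K\|_K^2. \tag{4}
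$$
The positive constants $c$ and $C$ may change from line to line.

## 3. Sparse Gegenbauer expansions

Fix an integer $1\le L\le n$ and put $J=n^4$. Let $b^*$ be the $L$th largest of $b_{L+1},\dots,b_J$. Define $t\ge0$ and a probability vector $p$ by
$$
tp_\ell=\min(b_\ell,b^*)\qquad\text{for }L<\ell\le J.
$$
If $b^*=0$, take $t=0$ and $p$ uniform on $L+1,\dots,2L$. Since $t\ge Lb^*$, we have $p_\ell\le1/L$ in either case. We obtain
$$
K=K_0+tH+t'G+\tau^2I,\qquad H=\sum_{L<\ell\le J}p_\ell\mathbf R_\ell. \tag{5}
$$
Here $t'=\sum_{\ell>J}b_\ell$, and $G$ is a convex combination of the $\mathbf R_\ell$ with $\ell>J$. The matrix $K_0$ is a nonnegative combination of at most $2L+1$ matrices $\mathbf R_\ell$ with $\ell\le J$. None of these coefficients depends on the sites. Put
$$
\Gamma=1+\|H-I\|_F^2+\sum_\ell p_\ell\|\mathbf R_\ell-I\|_F .
$$

**Theorem 1.** *Suppose that $\|G-I\|_F\le\frac12$. Then there is a nonnegative combination $B$ of at most $2L+2+C\Gamma\log n$ of the matrices $I,\mathbf R_0,\dots,\mathbf R_J$ such that*
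$$
K/2\preceq B\preceq2K\qquad\text{and}\qquad\|B-K\|_K^2\le C\Gamma,
$$
*where $C$ is an absolute constant.*

The approximation is relative to $K$, so it is unaffected by ill-conditioning. The proof uses only that the $\mathbf R_\ell$ are positive semidefinite. It combines Maurey's sampling argument (Pisier, 1981) with importance weights in the manner of Spielman and Srivastava (2011).

We need the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1). Let $Y_1,\dots,Y_k$ be independent positive semidefinite matrices of order at most $n$, with mean $I$ and norm at most $\gamma$. Then, for $0<\delta<1$,
$$
\mathbb P\Big(\Big\|\frac1k\sum_jY_j-I\Big\|>\delta\Big)\le2n\exp\Big(-\frac{\delta^2k}{3\gamma}\Big). \tag{6}
$$

**Lemma 1.** *There is a nonnegative combination $\tilde H$ of at most $C\Gamma\log n$ of the matrices $\mathbf R_{L+1},\dots,\mathbf R_J$ such that $\tilde H-H=H^{1/2}DH^{1/2}$, where $D$ is symmetric, $\|D\|\le\frac12$ and $\|D\|_F^2\le C\Gamma$.*

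*Proof.* Discard the indices with $p_\ell=0$. The range $V$ of $H$ contains the ranges of the remaining $\mathbf R_\ell$. On $V$, put
$$
A_\ell=H^{-1/2}\mathbf R_\ell H^{-1/2},\qquad D_\ell=A_\ell-I_V,\qquad g_\ell=1+\|D_\ell\|_F.
$$
Then $\sum p_\ell A_\ell=I_V$. We first show that
$$
\gamma:=\sum_\ell p_\ell g_\ell\le12\Gamma. \tag{7}
$$

Let $\Pi$ project onto the span of the eigenvectors of $H$ in $V$ with eigenvalue below $\frac12$, and let $\Pi'=I_V-\Pi$. The rank $r$ of $\Pi$ is at most $4\|H-I\|_F^2$. Put $\alpha_\ell=\operatorname{tr}(\Pi A_\ell\Pi)$, so that $\sum p_\ell\alpha_\ell=r$. The blocks of $D_\ell$ satisfy
$$
\delta_\ell:=\|\Pi'D_\ell\Pi'\|_F\le2\|\mathbf R_\ell-H\|_F,\qquad \|\Pi D_\ell\Pi\|_F\le\alpha_\ell+r,
$$
$$
\|\Pi D_\ell\Pi'\|_F^2\le\|\Pi A_\ell^{1/2}\|_F^2\,\|A_\ell^{1/2}\Pi'\|^2\le\alpha_\ell(1+\delta_\ell).
$$
Hence $\|D_\ell\|_F\le2\delta_\ell+2\alpha_\ell+r+1$. Since $\sum p_\ell\|\mathbf R_\ell-H\|_F\le2\sum p_\ell\|\mathbf R_\ell-I\|_F$, averaging over $\ell$ gives (7).

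Now draw $\ell_1,\dots,\ell_k$ independently with probabilities $p_\ell g_\ell/\gamma$, where $k=\lceil C_0\gamma\log n\rceil$. Put
$$
W=\frac1k\sum_j\frac{\gamma}{g_{\ell_j}},\qquad Y=\frac1k\sum_j\frac{\gamma D_{\ell_j}}{g_{\ell_j}} .
$$
The variable $W$ has mean $1$ and variance at most $\gamma/k$. The matrix $Y$ has mean $0$, and $\mathbb E\|Y\|_F^2\le\gamma^2/k$. The matrix $WI_V+Y$ is an average to which (6) applies. For a large absolute constant $C_0$, each of the events
$$
|W-1|\le\tfrac1{10},\qquad\|WI_V+Y-I_V\|\le\tfrac1{10},\qquad\|Y\|_F^2\le\gamma
$$
therefore has probability at least $\frac34$. On their intersection, $\tilde H=(kW)^{-1}\sum_j\gamma\mathbf R_{\ell_j}/g_{\ell_j}$ and $D=Y/W$ have the required properties. ∎

*Proof of Theorem 1.* Take $B=K_0+t\tilde H+(t'+\tau^2)I$. Comparing it with (5) term by term gives $K/2\preceq B\preceq2K$. Since $tH\preceq K$ and $t'I\preceq2K$, we also have $\|B-K\|_K\le\|D\|_F+2\|G-I\|_F$. ∎

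## 4. Prediction without a covariance model

### 4.1. Random sites

**Theorem 2.** *Let $d\ge2$. There is a forecasting rule, depending only on $d$, with the following property. If the sites are independent with $\mu$-densities at most $M$, then for every model and every $n\ge2$,*
$$
\mathcal E_n\le C\,n^{2/(d+1)}(\log n)^2,
$$
*where $C$ depends only on $d$ and $M$.*

The densities may vanish on large sets, so data from a cap or from the continents are covered. The theorem yields efficient point forecasts and calibrated intervals.

**Corollary 1.** *In the setting of Theorem 2, almost surely there is a set of indices of density one along which the following hold.*

*(a) The conditional mean squared error of the median of $\hat P_i$, divided by the kriging variance $v_i$, tends to $1$.*

*(b) The central $(1-\alpha)$ interval of $\hat P_i$ has conditional coverage tending to $1-\alpha$. The ratio of its length to that of the oracle's interval tends to $1$.*

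*Proof.* Markov's inequality and the Borel–Cantelli lemma along $n=2^j$ give $\sum_{i\le n}h^2(\hat P_i,P_i)=o(n)$ almost surely. So $h(\hat P_i,P_i)\to0$ along a set of density one. Along this set, the quantiles of $\hat P_i$, centered at $m_i$ and divided by $\sqrt{v_i}$, converge to the standard normal quantiles. ∎

The rule is a mixture of countably many experts, as in sequential density estimation (Yang and Barron, 1999). The coefficients $b_\ell$ can differ by arbitrarily many orders of magnitude, so no fixed prior gives all of them enough weight. Our experts therefore read these orders of magnitude off their own prediction errors.

Put $\mathbf R_{-1}=I$. An *instruction* is a quadruple of integers $(j,\ell,a,u)$ with $j\ge1$, $\ell\ge-1$ and $a\ge1$. An *expert* $e$ is a finite list of instructions. It keeps a working covariance, initially zero. At step $i$, let $A$ be the matrix of the working covariance at $x_1,\dots,x_i$, and let $\mathbf Z=(Z_1,\dots,Z_i)^{\mathsf T}$.

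1. If $A$ is nonsingular, the expert issues the kriging density $q_{e,i}$ computed from $A$. Otherwise it issues the standard normal density.
2. If the leading block of $A$ of order $i-1$ is nonsingular, or if $i=1$, let $y$ minimize $y^{\mathsf T}Ay$ among vectors with $i$th entry $1$. Once $Z_i$ is revealed, each instruction with $j=i$ adds the term
$$
a\,2^{\lfloor\log_2\rho\rfloor+u}\,\mathbf R_\ell,\qquad\text{where}\quad\rho=\frac{(y^{\mathsf T}\mathbf Z)^2}{y^{\mathsf T}\mathbf R_\ell\,y},
$$
to the working covariance. The instruction is ignored if $\rho$ is zero or undefined.

Give each instruction a probability proportional to $[\,j(\ell+2)a(1+|u|)\,]^{-2}$. A list $e$ of $s$ instructions receives the prior weight $\pi_e$, equal to $2^{-s-1}$ times the product of their probabilities. Starting from $\pi_{e,1}=\pi_e$, the rule is
$$
\hat p_i=\sum_e\pi_{e,i}\,q_{e,i},\qquad \pi_{e,i+1}=\pi_{e,i}\,\frac{q_{e,i}(Z_i)+\hat p_i(Z_i)}{2\hat p_i(Z_i)} . \tag{8}
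$$
Almost surely the weights are well defined and sum to one.

This is the soft-Bayes update of Orseau, Lattimore and Legg (2017). The next lemma shows that it is robust in Hellinger distance, much as the $\rho$-estimators of Baraud, Birgé and Sart (2017) are. In the next two lemmas the sites are fixed.

**Lemma 2.** *For every random expert $e$, even one chosen after seeing all the data,*
$$
\mathcal E_n\le48\,\mathbb E\log(1/\pi_e)+192\sum_{i=1}^n\mathbb E\,h^2(P_i,q_{e,i}).
$$

*Proof.* First fix $e$ and $i$. Let $p$ be the density of $P_i$, and put $q=q_{e,i}$, $r=\hat p_i$, $s=(q+r)/2$ and $f=\sqrt{r/s}-1$. Then $|f|\le1$.

With $\alpha=h^2(r,s)=\int f^2s$, we have
$$
\int fs=-\alpha/2\qquad\text{and}\qquad\int fr=\int(f+2f^2+f^3)s\ge\alpha/2.
$$
Since $q=2s-r$, it follows that $\int fq\le-3\alpha/2$ and $\int f^2q\le2\alpha$. Writing $p-q=2\sqrt q(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2$, we get
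$$
\int fp\le-\tfrac32\alpha+2\sqrt{2\alpha}\,h(p,q)+h^2(p,q)\le-\alpha+5h^2(p,q).
$$
Also $|\sqrt r-\sqrt q|\le4|\sqrt r-\sqrt s|$, so that $h^2(p,r)\le2h^2(p,q)+32\alpha$. Therefore
$$
\int(1+f)p\le\exp(-\gamma_{e,i}),\qquad\text{where}\quad\gamma_{e,i}=\tfrac1{32}h^2(p,r)-6h^2(p,q).
$$

Consequently $U_e=\prod_{i\le n}(1+f_{e,i}(Z_i))\exp(\gamma_{e,i})$ has mean at most one, and so has $U=\sum_e\pi_eU_e$. By (8),
$$
\prod_{i\le n}(1+f_{e,i}(Z_i))=(\pi_e/\pi_{e,n+1})^{1/2}\ge\pi_e^{1/2}.
$$
Hence $\sum_i\gamma_{e,i}\le\frac32\log(1/\pi_e)+\log U$ for all $e$ simultaneously. Insert the random expert and use $\mathbb E\log U\le0$. ∎

**Lemma 3.** *Let $B$ be a positive combination of $k$ of the matrices $\mathbf R_\ell$ with $-1\le\ell\le n^\kappa$, and suppose that $K/3\preceq B\preceq3K$. Then*
$$
\mathcal E_n\le C\big(k\log n+\|B-K\|_K^2\big),
$$
*where $C$ depends only on $\kappa$.*

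*Proof.* Write $B=\sum\beta_\ell\mathbf R_\ell$. Increase each $\beta_\ell$ by a factor of at most $1+1/n$, so that it becomes an integer $a_\ell\le2n$ times a power of two. This changes $\|B-K\|_K$ by at most $3$, and leaves $K/3\preceq B\preceq5K$.

Let $V_i\subset\mathbb R^n$ be spanned by the first $i$ coordinate vectors. Let $w_i$ minimize $w^{\mathsf T}Bw$ over $w\in V_i$ with $i$th entry $1$, and let $s_i$ be the minimum. The vectors $w_j/\sqrt{s_j}$ with $j\le i$ form a $B$-orthonormal basis of $V_i$. Put $\eta=(4kn)^{-2}$ and $\epsilon=kn\eta$, and define
$$
j_\ell=\min\{i:\beta_\ell\,w_i^{\mathsf T}\mathbf R_\ell w_i\ge\eta s_i\},\qquad B_i=\sum_{j_\ell\le i}\beta_\ell\mathbf R_\ell,
$$
where $\min\emptyset=\infty$. In the above basis, the positive semidefinite form $B-B_i$ on $V_i$ has trace at most $\epsilon$. Thus
$$
0\le z^{\mathsf T}(B-B_i)z\le\epsilon\,z^{\mathsf T}Bz\qquad\text{for }z\in V_i. \tag{9}
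$$

We construct inductively a random expert whose working covariance after step $i$ is the nonrandom $B_i$. Suppose that this holds after step $i-1$. By (9), the expert's vector $y$ at step $i$ is well defined. It is nonrandom, and $y=w_i+z$ with $z\in V_{i-1}$.

The normal equations $z^{\mathsf T}B_{i-1}y=0$ and $z^{\mathsf T}Bw_i=0$, together with (9) and the Cauchy–Schwarz inequality, give
$$
(1-\epsilon)z^{\mathsf T}Bz\le z^{\mathsf T}B_{i-1}z=z^{\mathsf T}(B-B_{i-1})w_i\le(\epsilon s_i\,z^{\mathsf T}Bz)^{1/2}.
$$
Hence
$$
z^{\mathsf T}Bz\le2\epsilon s_i\qquad\text{and}\qquad s_i\le y^{\mathsf T}By\le2s_i. \tag{10}
$$

Now let $j_\ell=i$. Then $\beta_\ell\mathbf R_\ell\preceq B-B_{i-1}$, so $\beta_\ell z^{\mathsf T}\mathbf R_\ell z\le2\epsilon^2s_i=\eta s_i/8$. The triangle inequality yields
$$
\eta s_i/4\le\beta_\ell\,y^{\mathsf T}\mathbf R_\ell y\le2s_i.
$$
The variable $y^{\mathsf T}\mathbf Z$ is centered normal with variance between $s_i/5$ and $6s_i$. Since $k\le n^\kappa+2$, it follows that $\mathbb E|\log(\rho/\beta_\ell)|\le C\log n$. So there is a random integer $u_\ell$ with $\mathbb E|u_\ell|\le C\log n$ for which the instruction $(i,\ell,a_\ell,u_\ell)$ adds exactly $\beta_\ell\mathbf R_\ell$. This completes the induction, and the resulting expert has $\mathbb E\log(1/\pi_e)\le Ck\log n$.

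At most $k$ steps have the form $i=j_\ell$, and there we use $h^2\le2$. At every other step $B_{i-1}=B_i$. By (9), the expert's predictive variance then lies in $[(1-\epsilon)s_i,s_i]$. Its predictive mean differs from that of $P_i^B$ by $z^{\mathsf T}\mathbf Z$. So (3) and (10) give $\mathbb Eh^2(q_{e,i},P_i^B)\le10\epsilon\le1/n$. The claim follows from (4), the triangle inequality and Lemma 2. ∎

*Proof of Theorem 2.* Whenever $\|G-I\|_F\le\frac12$, Theorem 1 and Lemma 3 give
$$
\sum_{i=1}^n\mathbb E\big[h^2(\hat P_i,P_i)\mid x_1,\dots,x_n\big]\le C(L+\Gamma\log n)\log n. \tag{11}
$$
Take $L=\lceil n^{2/(d+1)}\rceil$. Since $\sum p_\ell^2\le1/L$, inequality (2) gives
$$
\mathbb E\Gamma\le1+Cn^2L^{-d}+CnL^{-(d-1)/2}\le CL.
$$
It also shows that $\|G-I\|_F>\frac12$ has probability at most $Cn^2J^{1-d}\le Cn^{-2}$. On that event the left side of (11) is at most $2n$. Taking expectations completes the proof. ∎

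### 4.2. Fixed sites

The same rule works for deterministic sites, in any order, provided they keep apart from each other and from each other's antipodes.

**Theorem 3.** *Let $d\ge2$ and $n\ge2$. Suppose that $\sin\theta(x_i,x_j)\ge c_0n^{-1/d}$ for $1\le i<j\le n$. Then, for every model, the rule (8) satisfies*
$$
\mathcal E_n\le C\,n^{(2d-1)/d^2}(\log n)^3,
$$
*where $C$ depends only on $d$ and $c_0$.*

*Proof.* Put $q=c_0n^{-1/d}$, $\theta_{ij}=\theta(x_i,x_j)$ and $L=\lceil n^{(2d-1)/d^2}\rceil$. Then $L\ge n^{2/(d+1)}\ge n^{1/d}$.

Divide $[q,\pi-q]$ into intervals $T$ of length between $q/2$ and $q$. The caps of radius $q/2$ about the sites are disjoint. Comparing volumes shows that, for fixed $i$, at most $Cq^{1-d}\min_T\sin^{d-1}$ indices $j$ have $\theta_{ij}\in T$.

We have $|R_\ell(\theta)|\le C(\ell\sin\theta)^{-(d-1)/2}$ (Szegő, 1975, Theorem 7.32.2). With the count above, this gives $\|\mathbf R_\ell-I\|_F\le Cn\ell^{-(d-1)/2}$. Thus $\sum p_\ell\|\mathbf R_\ell-I\|_F\le CL$ and $\|G-I\|_F\le C/n$.

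It remains to bound $\|H-I\|_F$. Let $g=\sum_{D<\ell\le2D}p_\ell R_\ell$, where $D\ge L$. From $\max_Tg^2\le|T|^{-1}\int_Tg^2+2\int_T|gg'|$ we get
$$
\sum_{i\ne j}g(\theta_{ij})^2\le Cnq^{1-d}\int_0^\pi\big(q^{-1}g^2+|gg'|\big)\sin^{d-1}\theta\,d\theta .
$$
Up to a common constant, the weighted integrals of $g^2$ and $g'^2$ equal $\sum p_\ell^2/N_\ell$ and $\sum\ell(\ell+d-1)p_\ell^2/N_\ell$. As $q^{-1}\le CD$, the right side is at most $Cn^{2-1/d}D^{2-d}\sum_{D<\ell\le2D}p_\ell^2$.

There are $O(\log n)$ dyadic blocks. By the Cauchy–Schwarz inequality,
$$
\|H-I\|_F^2\le Cn^{2-1/d}L^{1-d}\log n\le CL\log n.
$$
Now (11) proves the claim for large $n$. Small $n$ are absorbed into the constant. ∎

### 4.3. Lower bounds

**Theorem 4.** *Let $d\ge1$, and let the sites be independent and uniform. For every forecasting rule and every $n\ge2$, there is a model with $\tau=0$ such that $\mathcal E_n\ge c\,n^{2/(d+1)}$, where $c>0$ depends only on $d$.*

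*Proof.* We use Assouad's method (see Tsybakov, 2009). Let $L=\lceil n^{2/(d+1)}\rceil\le n$ and $\Lambda=\{L+1,\dots,2L\}$, so that $n^2/N_\ell\asymp L^2$ on $\Lambda$. Let $\epsilon\in(0,1)$ be small. The constants below do not depend on it.

For $\omega\in\{0,1\}^\Lambda$, put $b_\ell=\epsilon\omega_\ell/L$ on $\Lambda$ and $b_\ell=0$ elsewhere, and let $\tau^2=2-\sum b_\ell$. The covariance matrix is then
$$
K_\omega=2I+\sum_\ell b_\ell(\mathbf R_\ell-I)\succeq I.
$$
It suffices to prove the bound for one of these matrices. Indeed, we may replace the noise by a field with covariance $\tau^2e^{-\theta/\delta}$. This gives a noise-free model, because $e^{-\theta/\delta}\in\Psi_d^+$ (Gneiting, 2013, Theorem 7). As $\delta\downarrow0$, the laws of the data and the kriging distributions converge in total variation, so $\mathcal E_n$ converges.

Fix $n/2\le i<n$, and consider prediction at $x=x_{i+1}$ from the first $i$ observations. Matrices now have order $i$. The kriging variance lies in $[\tau^2,2]$. The kriging predictor is $m_\omega=\sum_\ell m_{\omega,\ell}$, where
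$$
m_{\omega,\ell}(x)=b_\ell\sum_{j\le i}\zeta_jR_\ell(\theta(x,x_j)),\qquad\zeta=K_\omega^{-1}\mathbf Z.
$$
The function $m_{\omega,\ell}$ is a spherical harmonic of degree $\ell$. By (1), its squared norm in $L^2(\mu)$ is $b_\ell^2\,\zeta^{\mathsf T}\mathbf R_\ell\zeta/N_\ell$.

*Reduction to squared error.* Let $\tilde m(x)$ be the smallest median of $\hat P_{i+1}$, and let $\hat m(x)$ be its truncation to $[-1,1]$. Testing on a half-line that ends at $\tilde m$ gives $h(\hat P_{i+1},P_{i+1})\ge c\min(2,|\tilde m-m_\omega|)$. Distinguishing the cases $|m_\omega|\le1$ and $|m_\omega|>1$, we obtain
$$
(\hat m-m_\omega)^2\le Ch^2(\hat P_{i+1},P_{i+1})+4m_\omega^4. \tag{12}
$$
Given the sites, $m_\omega(x)$ is centered normal. Its variance is at most $2-\tau^2\le\epsilon$. Since $K_\omega\succeq I$, the variance is also at most $\sum_j(\sum_\ell b_\ell R_\ell(\theta(x,x_j)))^2$, which has mean at most $C\epsilon^2L/n$. Hence
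$$
\mathbb E\,m_\omega(x)^4\le C\epsilon^3L/n. \tag{13}
$$

*Neighboring models.* Let $\omega^0$ and $\omega^1$ differ only at $\ell$, where they equal $0$ and $1$. Let $Q_0$ and $Q_1$ be the corresponding laws of the first $i$ sites and observations.

Both covariance matrices dominate $I$. So, given the sites, the Kullback–Leibler divergence is at most $\frac12\|K_{\omega^1}-K_{\omega^0}\|_F^2$. By (2) its mean is at most $C\epsilon^2$. For small $\epsilon$, the total variation distance between $Q_0$ and $Q_1$ is therefore at most $1/48$.

Write $K=K_{\omega^1}$. By (1),
$$
\mathbb E\operatorname{tr}(K\mathbf R_\ell)=2i+i(i-1)b_\ell/N_\ell\le Cn.
$$
The Markov and Cauchy–Schwarz inequalities show that, with probability at least $\frac12$,
$$
\operatorname{tr}(K^{-1}\mathbf R_\ell)\ge(\operatorname{tr}\mathbf R_\ell)^2/\operatorname{tr}(K\mathbf R_\ell)\ge cn.
$$
The left side is the conditional mean of $\zeta^{\mathsf T}\mathbf R_\ell\zeta$ under $Q_1$. By the Paley–Zygmund inequality, a nonnegative Gaussian quadratic form is at least half its mean with probability at least $1/12$. Thus the event
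$$
\|m_{\omega^1,\ell}\|_{L^2}^2\ge c\epsilon^2/n
$$
has $Q_1$-probability at least $1/24$. Its mass under $\min(Q_0,Q_1)$ is at least $1/48$.

Let $\hat m_\ell$ be the component of $\hat m$ of degree $\ell$. Since $m_{\omega^0,\ell}=0$, we conclude that
$$
\mathbb E_{Q_0}\|\hat m_\ell-m_{\omega^0,\ell}\|_{L^2}^2+\mathbb E_{Q_1}\|\hat m_\ell-m_{\omega^1,\ell}\|_{L^2}^2\ge c\epsilon^2/n .
$$

*Conclusion.* Average over $\omega$, sum over $\ell\in\Lambda$, and use orthogonality. By (12) and (13), the average over $\omega$ of $\mathbb Eh^2(\hat P_{i+1},P_{i+1})$ is at least $(c\epsilon^2-C\epsilon^3)L/n$. Fix $\epsilon$ small and sum over $i$. The average of $\mathcal E_n$ over $\omega$ is then at least $cL$, and some $\omega$ attains this bound. ∎

### 4.4. Euclidean spaces

A continuous isotropic covariance function on $\mathbb R^d$ has the form $\varphi(r)=\int\Omega_d(\lambda r)\,dF(\lambda)$. Here $F$ is a finite measure on $[0,\infty)$, and $\Omega_d(|x|)$ is the characteristic function of the uniform law on $\mathbb S^{d-1}$ (Schoenberg, 1938). The frequencies now form a continuum, and we assume that the field has finite, but unknown, smoothness.

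**Theorem 5.** *Let $d\ge2$. There is a forecasting rule, depending only on $d$, with the following property. Let a centered Gaussian field with covariance $\varphi$ be observed without noise, at independent sites in the unit ball with Lebesgue densities at most $M$. Suppose that its spectral measure dominates $c_1(1+|\omega|)^{-A}d\omega$ for some $c_1>0$ and $A>d$. Then, for $n\ge2$,*
$$
\mathcal E_n\le Cn^{2/(d+1)}(\log n)^3,
$$
*where $C$ depends only on $d$, $M$, $A$ and $\varphi(0)/c_1$.*

*Proof.* Lemmas 2 and 3 hold for any sequence of positive semidefinite kernels. We use the rule (8) with $I$ and the functions $\Omega_d(\lambda\,\cdot)$ for rational $\lambda\ge0$. We enumerate them so that the index is polynomially bounded in the numerator and denominator of $\lambda$.

For the analysis, put $b_\ell=F([\ell,\ell+1))$, and let $R_\ell$ be the $F$-average of $\Omega_d(\lambda\,\cdot)$ over $[\ell,\ell+1)$. Choose a Schwartz function $\chi$ that is at least $1$ for $|x|\le2$ and has Fourier transform supported in the unit ball. The functions $\chi R_\ell$ have spectra in annuli of bounded overlap. The bound $|\Omega_d(r)|\le Cr^{-(d-1)/2}$ gives $\|\chi R_\ell\|_{L^2}^2\le C\ell^{1-d}$ for $\ell\ge1$.

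By Plancherel's theorem, (2) therefore holds with $C\ell^{1-d}$ in place of $1/N_\ell$. Take $L=\lceil n^{2/(d+1)}\rceil$. As before, $\mathbb E\Gamma\le CL$, and Theorem 1 provides a matrix $B$ outside an event of probability $C/n$.

Outside another such event, the sites are separated by $q=n^{-3/d}$. Let $\chi_0$ be a smooth positive definite function supported in the unit ball, with $\chi_0(0)=1$. Then $\chi_0(\cdot/q)$ has matrix $I$, and spectral density at most $Cq^{d-A}(1+|\omega|)^{-A}$. Hence $K\succeq c\,\varphi(0)\,n^{-3A/d}I$.

Fix an integer $A'\ge2+3A/d$, and let $s=\lceil A'\log n\rceil$. By Carathéodory's theorem, the probability measure defining each $R_\ell$ can be replaced by one on $[\ell,\ell+1]$ with at most $s+1$ atoms and the same first $s$ moments. Round these atoms to multiples of $n^{-A'}$. Since $|\partial_\lambda^j\Omega_d(\lambda r)|\le2^j$ for $r\le2$, Taylor's theorem shows that $R_\ell$ changes by at most $Cn^{-A'}$ on $[0,2]$.

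The coefficients of $B$ sum to at most $2\varphi(0)$, so $B$ changes by at most $C/n$ in the norm $\|\cdot\|_K$. For large $n$, Lemma 3 now applies with $k\le C(L+\Gamma\log n)\log n$. Taking expectations completes the proof. ∎

### 4.5. Individual sample sizes and examples

We return to spheres. For covariance functions of Sobolev type, a simple average removes the exceptional indices of Corollary 1. Let $k=\lceil n^{3/4}\rceil$. For $n-k<i\le n$, consider the forecast that rule (8) would issue at the site $x_{n+1}$ from the first $i$ observations. Let $\bar P_{n+1}$ be the average of these $k$ forecasts.

**Theorem 6.** *Let $d\ge2$ and $\tau=0$, and let the sites be independent and uniform. If $b_\ell\asymp(1+\ell)^{-1-2\nu}$ for some $\nu>0$, then $\mathbb Eh^2(\bar P_{n+1},P_{n+1})\to0$ as $n\to\infty$.*

*Proof.* Let $v^{(i)}(x)$ be the kriging variance at $x$ from the first $i$ sites. The kriging predictors from $i$ and from $n$ sites differ by a centered variable of variance $v^{(i)}-v^{(n)}$. By (3) and the convexity of $h^2$,
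$$
\mathbb Eh^2(\bar P_{n+1},P_{n+1})\le\frac{2\mathcal E_{n+1}}k+10\,\mathbb E\Big(1-\frac{v^{(n)}(x_{n+1})}{v^{(n-k)}(x_{n+1})}\Big).
$$
The first term tends to zero by Theorem 2.

The reproducing kernel Hilbert space of the field is the Sobolev space $H^s$, where $s=\nu+d/2$. If $f\in H^s$ vanishes on a set of small fill distance $\delta$, then $\|f\|_{L^2}\le C\delta^s\|f\|_{H^s}$ (Narcowich et al., 2007). With probability tending to one, the first $n-k$ sites have $\delta^d\le C\log n/n$. The conditional covariance operator given these sites then has norm at most $C(\log n/n)^{1+2\nu/d}$.

Adding $k$ sites subtracts a smaller positive operator of rank at most $k$. Taking traces,
$$
\int\big(v^{(n-k)}-v^{(n)}\big)\,d\mu\le Ck(\log n/n)^{1+2\nu/d}.
$$
If $x$ has distance at least $r$ from the sites, a bump function of radius $r$ shows that $v^{(n)}(x)\ge cr^{2\nu}$. With probability tending to one, this applies to $x_{n+1}$ with $r=(n\log n)^{-1/d}$.

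The relative change in the kriging variance is therefore $O_P\big(kn^{-1}(\log n)^{1+4\nu/d}\big)$. So the second term tends to zero by bounded convergence. ∎

**Example 1 (Matérn family and its perturbations).** Theorem 6 covers the Whittle–Matérn coefficients
$$
b_\ell=N_\ell\,\big(a^2+\ell(\ell+d-1)\big)^{-\nu-d/2},\qquad a,\nu>0.
$$
It still applies if they are multiplied by any sequence bounded away from zero and infinity. If that sequence does not converge, no member of the Matérn family meets the condition of Kirchner and Bolin (2022).

**Example 2 (Exceptional sample sizes).** A bound that is uniform over $\Psi_d^+$ must allow exceptional indices. Let $n=N_0+\dots+N_L$ and $\psi_0\in\Psi_d^+$. Compare the covariance functions
$$
\sum_{\ell\le L}R_\ell+\delta\psi_0\qquad\text{and}\qquad\sum_{\ell\le L}R_\ell+4\delta\psi_0.
$$
Almost surely, the polynomial part has rank $n$ at both $n$ and $n+1$ uniform sites. As $\delta\downarrow0$, the two laws of the first $n$ observations merge, while the ratio of the next kriging variances tends to $4$. No forecast can be close to both oracles.

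## 5. Problems for future work

We have determined, up to logarithmic factors, the price of not knowing an isotropic covariance function on a sphere with uniformly sampled sites. Several questions remain.

The rule (8) is an infinite mixture, and we make no claim about its computational cost. It would be valuable to know whether plug-in kriging with a penalized likelihood estimate attains the same rate. A factor $(\log n)^2$ separates Theorems 2 and 4, and we have not shown that the exponents in Theorems 3 and 5 are optimal.

Finally, the upper bound in Theorem 2 uses the sphere only through Schoenberg's expansion and inequality (2). This suggests looking for counterparts for multivariate and space-time fields.
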